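\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\renewcommand{\theenumi}{\roman{enumi}}
\allowdisplaybreaks

\begin{document}
\title[The exact order of the Laguerre--Freud equations]{The Laguerre--Freud Structure Matrix:\\ a Converse Theorem and the Exact Order\\ of the Laguerre--Freud Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A weight satisfying a discrete Pearson equation has a banded Laguerre--Freud structure matrix, as shown by Ma\~nas, Fern\'andez-Irisarri and Gonz\'alez-Hern\'andez. Here the converse is proved for positive definite functionals, with no assumption on the support or on the degrees. Then, for every nonterminating ${}_MF_N$ weight with finite moments, the number of algebraically independent sequences among the diagonals of the structure matrix and the recursion coefficients is computed exactly. This number is the least possible order of a system of Laguerre--Freud equations. It equals $2N$ precisely when no upper parameter differs from a lower one by an integer, and in all cases it is read off from the zeros and poles of a quotient of gamma functions. The result holds with the argument $\eta$ of the hypergeometric function as a variable, and for every fixed $\eta$ outside a countable set.
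\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which positive functionals have a banded Laguerre--Freud structure matrix, and how many independent sequences that matrix contains.

Weights on $\N_0=\{0,1,2,\dots\}$ that solve a discrete Pearson equation have moments given by generalized hypergeometric functions ${}_MF_N$, see \cite{DM}. Ma\~nas, Fern\'andez-Irisarri and Gonz\'alez-Hern\'andez \cite{MFG} proved that their moment matrix has a symmetry involving the Pascal matrix, and deduced that a structure matrix $\Psi$ has at most $N+M+2$ nonzero diagonals. The purpose of $\Psi$ is to produce nonlinear recurrences, the Laguerre--Freud equations, for the recursion coefficients $\beta_n,\gamma_n$. The band theorem was later extended to multiple orthogonality \cite{FM3}.

The equations themselves have been derived family by family: for $N=1$ in \cite{SVA,Dom,FVA,FM1,Hou}, and for ${}_1F_2$, ${}_2F_2$ and ${}_3F_2$ in \cite{FM2}. Their order depends on the derivation. For instance, Filipuk and Van Assche \cite{FVA} lowered to two the order of the equations of \cite{Dom}. The $2\times2$ isomonodromic formulation \cite{BB,Witte,OR} places the recursion coefficients in a phase space of dimension $2N$, which is an upper bound for the order. It does not say whether the very special solution that comes from orthogonal polynomials stays in a smaller subvariety. Irreducibility theorems exist for particular discrete Painlev\'e equations, see for example \cite{Nis}, but we know of no lower bound for general $N$.

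The rest of this introduction fixes the notation and recalls what we use from \cite{MFG}. In \S\ref{s:main} we first prove Theorem \ref{t:converse}, which turns the two main theorems of \cite{MFG} into equivalences for positive definite functionals. Proposition \ref{p:full} shows that none of the $N+M+2$ diagonals vanishes.

The main result is Theorem \ref{t:order}. Let $e(\xi)$ be the order at $\xi$ of $\prod_i\Gamma(z+a_i)/\prod_j\Gamma(z+b_j)$, where $a_i,b_j$ are the hypergeometric parameters. The theorem says that the diagonals of $\Psi H^{-1}$ and the recursion coefficients contain exactly
\begin{align}\label{e:omega}
\omega=N-M+\sum_{c\in\C/\Z}\Big(\max_{\xi\in c}e(\xi)-\min_{\xi\in c}e(\xi)\Big)
\end{align}
algebraically independent sequences, and that $\omega$ recursion coefficients already realize this number. No genericity of the parameters is assumed. The upper bound comes from the $2\times2$ formulation and from Christoffel transformations. For the lower bound we treat $n$ as a complex variable and show that each pole of the Hankel determinant in this variable forces an algebraic relation to be longer.

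\subsection{Orthogonal polynomials and the Cholesky factorization}
Let $\rho$ be a linear functional on polynomials, with moments $\rho_n$ and moment matrix $G=(\rho_{n+m})$. Assume that the Hankel determinants $\varDelta_n=\det(\rho_{i+j})_{i,j=0}^{n-1}$ are nonzero. Then $G=S^{-1}HS^{-\top}$, with $S$ lower unitriangular and $H=\diag(H_0,H_1,\dots)$. Put $\chi(z)=(1,z,z^2,\dots)^\top$. The entries $P_n$ of $P=S\chi$ are the monic orthogonal polynomials, and
\begin{align}\label{e:ttrr}
zP_n&=P_{n+1}+\beta_nP_n+\gamma_nP_{n-1},&\gamma_n&=H_n/H_{n-1}.
\end{align}
The shift matrix $\Lambda$ and the Pascal matrix $B$ are defined by $\Lambda\chi(z)=z\chi(z)$ and $B\chi(z)=\chi(z+1)$. Their dressed versions are the Jacobi matrix $J=S\Lambda S^{-1}$ and $\Pi=SBS^{-1}$. We merge the recursion coefficients into a single sequence,
\begin{align*}
x_{2n}&:=\gamma_n,&x_{2n+1}&:=\beta_n.
\end{align*}

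\subsection{Hypergeometric weights and the structure matrix}
By a \emph{hypergeometric weight} we mean
\begin{align}\label{e:w}
w(k)&=\frac{(a_1)_k\cdots(a_M)_k}{(b_1)_k\cdots(b_N)_k}\frac{\eta^k}{k!},&M&\le N+1,&a_i,b_j&\in\C\setminus(-\N_0),
\end{align}
and its functional is $\rho=\sum_{k\ge0}w(k)\delta(z-k)$. The moments converge in $\mathbb D=\C$ if $M\le N$, and in $\mathbb D=\{|\eta|<1\}$ if $M=N+1$. For other values of the parameters, or for $\eta\notin\mathbb D$, the weight is undefined, has finite support, or has a divergent moment. The Pearson equation is $\theta(k+1)w(k+1)=\sigma(k)w(k)$, with
\begin{align*}
\theta(z)&=z\prod_{j=1}^N(z+b_j-1),&\sigma(z)&=\eta\prod_{i=1}^M(z+a_i).
\end{align*}
Heine's formulas
\begin{align}\label{e:heine}
\varDelta_n&=\sum_{k_1>\dots>k_n\ge0}\prod_{p<q}(k_p-k_q)^2\prod_pw(k_p),&
\varDelta_nP_n(z)&=\sum_{k_1>\dots>k_n\ge0}\prod_{p<q}(k_p-k_q)^2\prod_p(z-k_p)w(k_p)
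\end{align}
show that $\varDelta_n$ is not identically zero in $\eta$, and that
\begin{align}\label{e:P0}
P_n(z)=z(z-1)\cdots(z-n+1)+O(\eta).
\end{align}
Unless otherwise stated $\eta$ is a variable. Thus $\beta_n,\gamma_n,H_n$ are meromorphic in $\mathbb D$, and we regard them as elements of the field $\C((\eta))$ of Laurent series.

Theorems 1 and 2 of \cite{MFG} state that
\begin{align}\label{e:sym}
\theta(\Lambda)G=B\sigma(\Lambda)GB^\top,
\end{align}
that $\Psi:=\Pi^{-1}\theta(J)H$ has at most $N+1$ superdiagonals and $M$ subdiagonals, and that
\begin{align}\label{e:structure}
\theta(z)P(z-1)&=\Psi H^{-1}P(z),&\sigma(z)P(z+1)&=\Psi^\top H^{-1}P(z).
\end{align}
We also use the Toda formulas of \cite{MFG}. With $\vartheta=\eta\,\partial/\partial\eta$, they are
\begin{align}\label{e:toda}
\gamma_n&=\vartheta^2\log\varDelta_n,&\beta_n&=\vartheta\log(\varDelta_{n+1}/\varDelta_n).
\end{align}

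\section{The structure matrix and the order of the Laguerre--Freud equations}\label{s:main}

\subsection{The converse theorem and the width of the band}
In the next theorem $\rho$ is any real functional with all $\varDelta_n>0$. Nothing is assumed about its support, about $\theta(0)$, or about the degrees.

\begin{theorem}[Converse theorem]\label{t:converse}
Let $\rho$ be positive definite, let $0\ne\theta\in\R[z]$ and put $\Psi=\Pi^{-1}\theta(J)H$. The following are equivalent.
\begin{enumerate}
\item $\Psi$ is banded.
\item The first column of $\Psi$ has finitely many nonzero entries.
\item The symmetry \eqref{e:sym} holds for some $\sigma\in\R[z]$.
\item $\rho=\sum_xw(x)\delta(z-x)$, where $w\ge0$ is supported on finitely many translates of $\N_0$ or of $-\N_0$ and, for some $\sigma\in\R[z]$, satisfies $\theta(x+1)w(x+1)=\sigma(x)w(x)$ for all $x\in\R$.
\end{enumerate}
When they hold, the moment problem is determinate and $q:=\lim_{x\to\infty}|\sigma(x)/\theta(x)|\in[0,\infty]$ is not $1$. The support of $w$ lies in $\theta^{-1}(0)+\N_0$ if $q<1$, and in $\sigma^{-1}(0)-\N_0$ if $q>1$.
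\end{theorem}

\begin{proof}
We have $\Psi_{n,m}=\langle\rho,\theta(z)P_n(z-1)P_m(z)\rangle$, and \eqref{e:sym} is equivalent to
\begin{align}\label{e:weak}
\langle\rho,\theta(z)f(z)\rangle&=\langle\rho,\sigma(z)f(z+1)\rangle&&\text{for all polynomials }f.
\end{align}
Clearly (i) implies (ii). Under (ii), the polynomial $\sigma=\sum_n\Psi_{n,0}P_n/H_n$ satisfies \eqref{e:weak} for every $f=P_n(z-1)$, which gives (iii). Under (iii) we also have $\Psi_{n,m}=\langle\rho,\sigma(z)P_n(z)P_m(z+1)\rangle$, and orthogonality gives (i). A shift of the summation variable shows that (iv) implies \eqref{e:weak}.

It remains to deduce (iv) and the last assertions from \eqref{e:weak}. Taking $f=\theta$ shows that $\sigma\ne0$. The formal series $\phi(t)=\sum_n\rho_nt^n/n!$ solves
\begin{align*}
\theta(\partial_t)\phi=\mathrm e^t\sigma(\partial_t)\phi.
\end{align*}
The leading coefficient of this equation has the form $\alpha-\alpha'\mathrm e^t$ with $(\alpha,\alpha')\neq(0,0)$, so it has at most a simple zero at $t=0$. Hence $t=0$ is an ordinary or a regular singular point. At such a point every formal power series solution converges \cite[Ch.~4]{CL}.

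Let $\mu$ be a positive measure representing $\rho$. By the convergence of $\phi$, we have $\int\cosh(\epsilon x)\,d\mu<\infty$ for some $\epsilon>0$. Signed measures with an exponential moment are determined by their moments, because their Fourier transforms are analytic in a strip. Thus $\mu$ is unique, and \eqref{e:weak} gives
\begin{align}\label{e:measure}
\int_{V+1}\theta\,d\mu&=\int_V\sigma\,d\mu&&\text{for all Borel sets }V.
\end{align}
The reflection $x\mapsto-x$ replaces $(\theta(z),\sigma(z))$ by $(\sigma(-z),\theta(-z))$ and $q$ by $1/q$. So we may assume $q\le1$.

On some half-line $x<x_0$ we then have $0<|\sigma(x)|\le\mathrm e^{\epsilon/2}|\theta(x+1)|$. For a bounded interval $V$ in this half-line, \eqref{e:measure} yields
\begin{align*}
\mu(V)\le\mathrm e^{k\epsilon/2}\mu(V-k)=O(\mathrm e^{-k\epsilon/2}),\qquad k\to\infty.
\end{align*}
Hence the support is bounded below. Let $U$ be the complement in $\R$ of $\theta^{-1}(0)+\N_0$. Then $U-1\subset U$, and $\theta$ does not vanish on $U$. By \eqref{e:measure}, if $U\cap(-\infty,t)$ is $\mu$-null then so is $U\cap(-\infty,t+1)$. Therefore $\mu(U)=0$, and \eqref{e:measure} applied to single points gives (iv).

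If $q=1$, the same argument applies to the reflected measure, so the support is also bounded above. It is then finite, which contradicts positive definiteness.
\end{proof}

\begin{rem}
Let $q<1$ and cut the support at the zeros of $\theta$. On the piece that starts at the zero $x_0$ we have $w(x_0+k)=w(x_0)\prod_{j<k}\sigma(x_0+j)/\theta(x_0+j+1)$. So $\rho$ is a sum of at most $\deg\theta$ translated, possibly terminating, weights of hypergeometric form. Several pieces do occur, as in the bi-lattice weights of \cite{SVA}. The equivalence of \textup{(i)} and \textup{(iii)} is a matrix version of the known characterization of discrete semiclassical functionals by structure relations \cite{MS}. The point of the theorem is \textup{(iv)}; for the derivative in place of the shift, compare \cite{BLN}.
\end{rem}

From now on $w$ is a hypergeometric weight \eqref{e:w}.

\begin{pro}[The band is full]\label{p:full}
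For $-M\le k\le N+1$ and all large $n$, the entry $\Psi_{n,n+k}$ is not identically zero in $\eta$.
\end{pro}

\begin{proof}
Let $\Delta$ be the forward difference in $z$. Insert \eqref{e:P0} in \eqref{e:structure} and use Newton's interpolation formula. At $\eta=0$ we get
\begin{align*}
(\Psi H^{-1})_{n,n+k}&=\frac{1}{(k-1)!}\Delta^{k-1}\big[\theta(z)/z\big]_{z=n+1},&1&\le k\le N+1,\\
\eta^{-1}(\Psi^\top H^{-1})_{n,n+k}&=\frac1{(k+1)!}\Delta^{k+1}\big[(z+1)\sigma(z)/\eta\big]_{z=n-1},&0&\le k\le M.
\end{align*}
These are nonzero polynomials in $n$.
\end{proof}

\subsection{Independent sequences}
Let $\Bbbk$ be $\C(\eta)$ or $\C((\eta))$. Sequences $y^1_n,\dots,y^s_n$ in $\C((\eta))$ are called \emph{dependent over $\Bbbk$} if some nonzero polynomial $F$ over $\Bbbk$ satisfies $F(n,y^1_n,\dots,y_n^s)=0$ for all large $n$. Otherwise they are \emph{independent}.

To work in a field, fix a nonprincipal ultrafilter $\mathscr U$ on the positive integers. Let $\F$ be the field of sequences in $\C((\eta))$, where two sequences are identified if they agree for a set of $n$ in $\mathscr U$. It contains $\C((\eta))$, and the class $\nu$ of the sequence $(n)$ is transcendental over that subfield. Identities and inequations valid for all large $n$ hold in $\F$. We write $\mathbf x_i$ for the class of $(x_{2n+i})_n$, $i\in\Z$.

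\begin{pro}\label{p:ultra}
If the classes of $y^1,\dots,y^s$ are algebraically dependent over $\C(\nu,\eta)$ for every $\mathscr U$, then $y^1,\dots,y^s$ are dependent over $\C(\eta)$.
\end{pro}

\begin{proof}
Otherwise, for each $F\neq0$, the set $S_F$ of those $n$ with $F(n,y_n^1,\dots,y_n^s)\ne0$ is infinite. Since $S_F\cap S_{F'}=S_{FF'}$, some nonprincipal ultrafilter contains every $S_F$. For that ultrafilter the classes are algebraically independent.
\end{proof}

Put $g(z):=\prod_i\Gamma(z+a_i)/\prod_j\Gamma(z+b_j)$, so that $w(z)$ is proportional to $\eta^zg(z)/\Gamma(z+1)$. The order of $g$ at $\xi$ is
\begin{align*}
e(\xi)=\#\{j:\xi\in-b_j-\N_0\}-\#\{i:\xi\in-a_i-\N_0\}.
\end{align*}
It vanishes on $\N_0$. On each class $c\in\C/\Z$ it is zero far to the right and has a constant value $e_c^\infty$ far to the left, and $\sum_ce_c^\infty=N-M$. We call $[\min_ce,\max_ce]$ the \emph{range} of $e$ on $c$, denote its length by $\osc_ce$, and define $\omega=\omega(w)$ by \eqref{e:omega}.

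Let $k_c$ be the number of parameters $a_i,b_j$ lying in $-c$. Then $\osc_ce\le k_c$, with equality exactly when these parameters are all of type $a$ or all of type $b$. Since $\sum_ck_c=N+M$, we get
\begin{align}\label{e:2N}
\omega\le2N,\qquad\text{with equality if and only if }a_i-b_j\notin\Z\text{ for all }i,j.
\end{align}

\subsection{The \texorpdfstring{$2\times2$}{2x2} form of the structure matrix}
The second kind functions $Q_n(z)=\sum_kP_n(k)w(k)/(z-k)$ satisfy \eqref{e:ttrr} for $n\ge1$, and $Q_n=H_nz^{-n-1}(1+O(1/z))$. They are power series in $\eta$ whose coefficients are rational in $z$ with simple poles, and all expansions in $z$ are taken coefficientwise. Put
\begin{align*}
Y_n&:=\begin{pmatrix}P_n&Q_n\\P_{n-1}&Q_{n-1}\end{pmatrix},&U_n&:=\begin{pmatrix}z-\beta_n&-\gamma_n\\1&0\end{pmatrix},
\end{align*}
so that $Y_{n+1}=U_nY_n$ and $\det Y_n=H_{n-1}$. Let $\kappa=1$ if $M\le N$, and $\kappa=1-\eta$ if $M=N+1$. The following proposition is the standard isomonodromic description, see \cite{BB,Witte,OR}. We prove it in the form that we need.

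\begin{pro}\label{p:A}
For $n\ge N+2$ there is a polynomial matrix $A=A_n(z)$ with
\begin{align}\label{e:A}
A_n(z)Y_n(z)=Y_n(z+1)\diag\big(\sigma(z),\theta(z+1)\big).
\end{align}
It satisfies $\det A=\sigma(z)\theta(z+1)$ and, up to terms $O(z^{N-1})$,
\begin{align}\label{e:Aasy}
A_{11}&=\sigma(z)\Big(1+\frac nz\Big),&A_{22}&=\theta(z+1)\Big(1-\frac nz\Big),&A_{12}&=\kappa\gamma_nz^N,&A_{21}&=-\kappa z^N.
\end{align}
The coefficients of $A_n$ and those of $A_{n+1}$ generate the same field over $\C(n,\eta)$, by formulas rational in $n$, and this field contains $\beta_n$ and $\gamma_n$.
\end{pro}

\begin{proof}
By \eqref{e:structure}, the Pearson equation and $\theta(0)=0$,
\begin{align*}
(\Psi^\top H^{-1}Q)_n(z)=\sum_k\frac{\sigma(k)P_n(k+1)w(k)}{z-k}=\sum_k\frac{\theta(k)P_n(k)w(k)}{z+1-k}=\theta(z+1)Q_n(z+1).
\end{align*}
The last step holds for $n>N$, because $(\theta(k)-\theta(z+1))/(z+1-k)$ has degree $N$ in $k$. As $\Psi$ is banded, \eqref{e:ttrr} reduces this identity and the second one in \eqref{e:structure} to \eqref{e:A}. Taking determinants gives $\det A$. To get \eqref{e:Aasy}, solve \eqref{e:A} for $A$ and use $P_nQ_{n-1}=H_{n-1}(1+O(z^{-2}))$.

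Write $A'=A_{n+1}$. The identity $A'(z)U_n(z)=U_n(z+1)A(z)$ reads
\begin{align}\label{e:step}
\begin{aligned}
A_{12}&=-\gamma_nA'_{21},&A_{11}&=A'_{22}+(z-\beta_n)A'_{21},\\
A'_{11}&=A_{22}+(z+1-\beta_n)A'_{21},\qquad&\gamma_nA_{21}&=(z+1-\beta_n)A_{11}-(z-\beta_n)A'_{11}-A'_{12}.
\end{aligned}
\end{align}
By \eqref{e:Aasy}, the coefficient of $z^N$ in the second equation expresses $\beta_n$ through $n$, $\eta$ and $A'_{21}$. Given $A$, we read $\gamma_n$ from $A_{12}$, and then find $A'_{21}$, $\beta_n$, $A_{22}'$, $A_{11}'$ and $A_{12}'$ in turn. Given $A'$, we find $\beta_n$, $A_{11}$, $A_{22}$ and $\gamma_nA_{21}$. The leading coefficient of the last one gives $\gamma_n$, and hence $A_{21}$ and $A_{12}$.
\end{proof}

Let $K(w)\subset\F$ be the field generated over $\C(\nu,\eta)$ by the coefficients of $A_n$. Let $K_0(w)$ be the field generated over $\C(\nu,\eta)$ by all the $\mathbf x_i$. Proposition \ref{p:A} shows that $K_0(w)\subset K(w)$. By \eqref{e:structure} and the first row of \eqref{e:A}, $K(w)$ also contains the sequences $(\Psi^\top H^{-1})_{n+i,n+j}$. It therefore contains the sequences $(\Psi H^{-1})_{n+i,n+j}$, which differ from these by products of factors $\gamma_{n+l}^{\pm1}$. Transcendence degrees are taken over $\C(\nu,\eta)$ unless another field is named.

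\begin{pro}\label{p:alg}
We have $\trdeg K(w)\le2N$, and $K(w)$ is algebraic over $K_0(w)$.
\end{pro}

\begin{proof}
By \eqref{e:Aasy}, the polynomials $A_{11}$ and $A_{22}$ are defined over a field $K_1$ generated by $2N$ elements. So is the nonzero polynomial $A_{12}A_{21}=A_{11}A_{22}-\sigma(z)\theta(z+1)$. Its factor $A_{21}$ has leading coefficient $-\kappa$. Hence the coefficients of $A_{21}$ and $A_{12}$ are algebraic over $K_1$.

For the second claim write $K=K(w)$ and $K_0=K_0(w)$. In characteristic zero it suffices to show that a derivation $D$ of $K$ that vanishes on $K_0$ is zero. The quotients $m_n=P_n/P_{n-1}$ and $\tilde m_n=Q_n/Q_{n-1}$ satisfy
\begin{align}\label{e:cf}
m_n&=z-\beta_{n-1}-\frac{\gamma_{n-1}}{m_{n-1}},&\tilde m_n&=\frac{\gamma_n}{z-\beta_n-\tilde m_{n+1}}.
\end{align}
So their expansions at $z=\infty$ define elements of $K_0((1/z))$. Put $W=\left(\begin{smallmatrix}m_n&\tilde m_n\\1&1\end{smallmatrix}\right)$, and let $D$ act on coefficients. Then $DW=0$, and $W(z+1)^{-1}A(z)W(z)$ is diagonal by \eqref{e:A}. The rational matrix $\Xi=A^{-1}DA$ has trace zero, since $D\det A=0$. Hence
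\begin{align*}
\Xi=\varphi\,W\diag(1,-1)W^{-1},\qquad\varphi\in K((1/z)),\qquad\varphi^2=-\det\Xi\in K(z).
\end{align*}

Suppose $\varphi\ne0$. Then $A\,\Xi A^{-1}=\frac{\varphi(z)}{\varphi(z+1)}\Xi(z+1)$, so $\varphi(z)/\varphi(z+1)$ is rational. Therefore the orders of $\varphi^2$ at $\xi$ and at $\xi+1$ have the same parity, for every $\xi$ in the algebraic closure $\bar K$. Only finitely many of these orders are nonzero, so all are even, and $\varphi\in\bar K(z)$. The eigenvector $(m_n,1)^\top$ of $\Xi$ is then rational over $\bar K$. By \eqref{e:cf}, the classes of $m_n,m_{n-1},m_{n-2},\dots$ are rational functions of the form $z+O(1)$ with strictly decreasing degrees. This is impossible. Thus $DA=0$ and $D=0$.
\end{proof}

\subsection{Christoffel transformations and the upper bound}
For $\xi\notin\N_0$, the weights $(z-\xi)^{\pm1}w$ are again of the form \eqref{e:w}, up to a constant factor and with one more parameter of each type. Their function $e$ differs from that of $w$ only at $\xi$, by $\pm1$. Such transformations were studied for these weights in \cite{Man}. Notice that $K(w)$ is the smallest extension of $\C(\nu,\eta)$ over which the rational matrix
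\begin{align*}
\mathscr A(z):=\frac{A_n(z)}{\sigma(z)}=Y_n(z+1)\diag\Big(1,\frac{w(z)}{w(z+1)}\Big)Y_n(z)^{-1}
\end{align*}
is defined. So it is unchanged if we rescale $w$ or cancel equal parameters.

\begin{pro}\label{p:move}
Let $\xi\notin\N_0$, $c=\xi+\Z$ and $\hat w=(z-\xi)w$. There are $t,s\in\F$ with $K(w)(t)=K(\hat w)(s)$. If $e(\xi)<\max_ce$, then $t\in K(w)$. If $\hat e(\xi)>\min_c\hat e$, then $s\in K(\hat w)$.
\end{pro}

\begin{proof}
By \eqref{e:P0}, $P_n(\xi)\ne0$ for all $n$. Put $t=P_n(\xi)/P_{n-1}(\xi)$ and $s=\gamma_n/t$. Christoffel's formula gives $(z-\xi)\hat P_{n-1}=P_n-tP_{n-1}$, and hence $\hat Q_{n-1}=Q_n-tQ_{n-1}$. Combining this with the same formulas for the next index and with \eqref{e:ttrr}, we get
\begin{align*}
\hat Y_n(z)\diag(z-\xi,1)&=C(z)Y_n(z),&C(z)&=\begin{pmatrix}z-\xi+s&-st\\1&-t\end{pmatrix}.
\end{align*}
Consequently
\begin{align}\label{e:hatA}
\hat{\mathscr A}(z)=\frac{z-\xi}{z+1-\xi}\,C(z+1)\mathscr A(z)C(z)^{-1}.
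\end{align}
The first columns also give $P_n=\hat P_n-s\hat P_{n-1}$, whence $\hat\beta_{n-1}=\xi-s-t$. So $s\in K(w)(t)$ and $t\in K(\hat w)(s)$, and \eqref{e:hatA} shows that the two fields are equal. The second columns at $z=\xi$ give $s=\hat Q_n(\xi)/\hat Q_{n-1}(\xi)$, where $\hat Q_{n-1}(\xi)=-H_{n-1}/P_{n-1}(\xi)\ne0$.

Now let $\xi'=\xi+k$ with $k\in\Z$. The matrix
\begin{align*}
T(z)=Y_n(z+k)\diag\Big(1,\frac{w(z)}{w(z+k)}\Big)Y_n(z)^{-1}
\end{align*}
is a product of translates of $\mathscr A^{\pm1}$, so it is rational over $K(w)$. We compare the orders at $\xi$ of the two columns of $TY_n$. The first has order $0$, because $P_n$ and $P_{n-1}$ have no common zero. The column $(Q_n,Q_{n-1})^\top$ has order $-1$ on $\N_0$ and order $0$ elsewhere. The order of $w$ is $e+1$ at the negative integers and $e$ elsewhere. So the second column of $TY_n$ has order $e(\xi)-e(\xi')$ in all cases.

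Let $T_0\ne0$ be the leading Laurent coefficient of $T$ at $\xi$. Its entries lie in $K(w)$. Since $Y_n(\xi)$ is invertible, $T_0Y_n(\xi)$ is the leading coefficient of $TY_n$. If $e(\xi')>e(\xi)$, its first column vanishes, so $(t,1)^\top$ spans $\ker T_0$ and $t\in K(w)$. If $e(\xi')<e(\xi)$, then $(Q_n(\xi),Q_{n-1}(\xi))^\top$ spans $\ker T_0$. Applied to $\hat w$, this gives the last assertion.
\end{proof}

\begin{pro}[Upper bound]\label{p:upper}
We have $\trdeg K(w)\le\omega(w)$. If $w'/w$ is rational in $z$, and $e'$ and $e$ have the same range on each class, then $K(w')=K(w)$.
\end{pro}

\begin{proof}
Call a \emph{move} a change of $e$ by $\pm1$ at one point outside $\N_0$. By Proposition \ref{p:move}, a move raises the transcendence degree by at most one. If the new value lies in the old range, the new field is contained in the old one, and we call the move \emph{free}.

Let $w'/w$ be rational, and suppose that on each class the range of $e'$ contains that of $e$. We pass from $e$ to $e'$ one class at a time. Choose two points of $c$ far to the left, where $e=e'=e_c^\infty$. Raise the value at the first to $\max_ce'$, and lower the value at the second to $\min_ce'$. Exactly $\osc_ce'-\osc_ce$ of these moves are not free. Next change $e$ into $e'$ at the other points, and finally bring the two chosen values back to $e_c^\infty$. All these later moves are free. Hence
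\begin{align}\label{e:compare}
\trdeg K(w')\le\trdeg K(w)+\omega(w')-\omega(w).
\end{align}
If the ranges coincide, all moves are free and $K(w')\subset K(w)$; equality follows by symmetry.

Given $w$, delete pairs $a_i,b_j$ with $a_i-b_j\in\Z$ until none is left. This gives a weight $w_0$ with $N_0$ lower parameters, and $w/w_0$ is rational. On each class its range is the interval between $0$ and $e_c^\infty$, which is contained in the range of $e$. By Proposition \ref{p:alg} and \eqref{e:2N}, $\trdeg K(w_0)\le2N_0=\omega(w_0)$. Now apply \eqref{e:compare} to the passage from $w_0$ to $w$.
\end{proof}

\subsection{The Hankel determinant as a function of the degree}
Define
\begin{align*}
h(z)&:=\Gamma(z+1)g(z),&r(z)&:=\frac{h(z)}{h(z-1)}=z\,\frac{\prod_i(z+a_i-1)}{\prod_j(z+b_j-1)}.
\end{align*}
The function $r$ is finite and nonzero at the positive integers. Let $E(\xi)$ be the order of $h$ at $\xi$. Thus $E=e-1$ at the negative integers, and $E=e$ elsewhere. Write $E_c^\infty$ for the value of $E$ far to the left in $c$.

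For a partition $\lambda$ with $|\lambda|$ boxes and $\ell(\lambda)$ rows, let $1/d_\lambda$ be the product of its hook lengths. Treating $\nu$ as an indeterminate, put
\begin{align*}
R_\lambda(\nu)&:=d_\lambda^2\prod_{(p,q)\in\lambda}r(\nu+q-p),&Z(\nu)&:=\sum_\lambda R_\lambda(\nu)\eta^{|\lambda|}\in\C(\nu)[[\eta]].
\end{align*}
This is a tau function of hypergeometric type in the sense of Orlov and Scherbin \cite{OS}, and the expansion \eqref{e:Zn} below is a standard one for such functions. For $l\ge0$ define
\begin{align}\label{e:X}
X_{2l}&:=\vartheta^2\log Z(\nu+l),&X_{2l+1}&:=\nu+l+\vartheta\log\frac{Z(\nu+l+1)}{Z(\nu+l)}.
\end{align}

\begin{pro}\label{p:generic}
There are constants $C_n\ne0$ such that
\begin{align}\label{e:Zn}
\varDelta_n&=C_n\eta^{n(n-1)/2}Z_n,&Z_n&:=\sum_{\ell(\lambda)\le n}R_\lambda(n)\eta^{|\lambda|}.
\end{align}
If a polynomial $F$ over $\C[[\eta]]$ satisfies $F(n,(x_{2n+i})_{i\in I})=0$ for infinitely many $n$, where $I\subset\N_0$ is finite, then $F(\nu,(X_i)_{i\in I})=0$.
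\end{pro}

\begin{proof}
In \eqref{e:heine} put $k_p=\lambda_p+n-p$. Use $w(k)/w(k-1)=\eta\,r(k)/k^2$ and the hook-content formula \cite[I.3, Example 4]{Mac},
\begin{align*}
\prod_{p<q}\frac{k_p-k_q}{q-p}=d_\lambda\prod_{(p,q)\in\lambda}(n+q-p).
\end{align*}
This gives \eqref{e:Zn}. By \eqref{e:toda}, $x_{2n+i}$ is given by \eqref{e:X} with $n$ in place of $\nu$ and $Z_{n+l}$ in place of $Z(\nu+l)$. A partition with at most $n$ boxes has at most $n$ rows. So the coefficients of $\eta^0,\dots,\eta^n$ in $X_i$ are regular at $\nu=n$, and their values are those of $x_{2n+i}$. Each coefficient of $F(\nu,X)$ is therefore a rational function with infinitely many zeros.
\end{proof}

\subsection{Poles and the length of a relation}
Put
\begin{align*}
m^+&:=\sum_c\big(E_c^\infty-\min_cE\big),&m^-&:=\sum_c\max_cE.
\end{align*}
The next proposition is the key step. Its proof extracts information from the poles of $Z(\nu)$ that come from long rows and long columns, much as is done in the pole expansions of conformal blocks.

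\begin{pro}[Length of a relation]\label{p:key}
Let $I$ be a finite set of consecutive nonnegative integers. Let $F$ be a polynomial over $\C[[\eta]]$ in $\nu$ and $(y_i)_{i\in I}$. Suppose that $F(\nu,X)=0$, and that the series $F_i:=\frac{\partial F}{\partial y_i}(\nu,X)$ are not all zero. Then
\begin{align*}
|I|>m^++m^-.
\end{align*}
If moreover $\max_\Z e>0$ and $F(n,(x_{2n+i})_{i\in I})=0$ for infinitely many $n$, then $|I|>m^++m^-+1$.
\end{pro}

\begin{proof}
When $F_i\ne0$, write $F_i=\eta^{v_i}(f_i(\nu)+O(\eta))$ with $f_i\neq0$. When $F_i=0$, put $v_i=\infty$. Let
\begin{align*}
v^+&=\min_i\big(v_i-\lceil i/2\rceil\big),&v^-&=\min_i\big(v_i+\lfloor i/2\rfloor\big),
\end{align*}
and let $I^+$ and $I^-$ be the sets of indices at which these minima are attained. For $i\in I^-$ and $i'\in I^+$ we have
\begin{align*}
v_i+\lfloor i/2\rfloor&\le v_{i'}+\lfloor i'/2\rfloor,&v_{i'}-\lceil i'/2\rceil&\le v_i-\lceil i/2\rceil.
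\end{align*}
Adding these gives $i\le i'$. Hence
\begin{align}\label{e:edges}
|I|-1\ge(\max I^+-\min I^+)+(\max I^--\min I^-).
\end{align}
We shall bound the two terms on the right from below.

\emph{Step 1: linearization.} Below, $L$ is a large integer, $\nu_0$ is a point depending on $L$, and $C$ is a large constant independent of $L$. The index $l$ runs over the finitely many values needed in \eqref{e:X} for $i\in I$. Suppose that
\begin{align*}
Z(\nu+l)=Z_l^0+Z_l^1,\qquad Z_l^1=O(\eta^{L-C}),
\end{align*}
where the coefficients of $Z_l^0=1+O(\eta)$ are regular at $\nu_0$. Define $X^0_i$ by \eqref{e:X} with $Z^0_l$ in place of $Z(\nu+l)$. Then $X_i=X_i^0+\delta_i+O(\eta^{2L-2C})$, where
\begin{align*}
\delta_{2l}&=\vartheta^2\frac{Z^1_l}{Z^0_l},&\delta_{2l+1}&=\vartheta\Big(\frac{Z^1_{l+1}}{Z^0_{l+1}}-\frac{Z^1_l}{Z^0_l}\Big).
\end{align*}
Taylor's formula and $F(\nu,X)=0$ give
\begin{align}\label{e:lin}
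\sum_{i\in I}\frac{\partial F}{\partial y_i}(\nu,X^0)\,\delta_i=-F(\nu,X^0)+O(\eta^{2L-2C}).
\end{align}
The coefficients of $F(\nu,X^0)$ and of $\frac{\partial F}{\partial y_i}(\nu,X^0)$ are regular at $\nu_0$. The latter series agrees with $F_i$ modulo $\eta^{L-C}$.

For a fixed integer $j$, write $V\simeq f\eta^k$ if the coefficients of $\eta^0,\dots,\eta^k$ in $V-f\eta^k$ all have order greater than $-j$ at $\nu_0$. This relation is preserved when $V$ is divided by $Z_l^0$.

\emph{Step 2: long rows.} Fix a class $c$ and an integer $j$ with $1\le j\le E_c^\infty-\min_cE$. Let $\xi=\xi_{c,j}$ be the leftmost point of $c$ with $E_c^\infty-E(\xi)\ge j$, and put $\nu_0=\xi+1-L$. Let $Z_l^0$ be the part of $Z(\nu+l)$ of degree less than $L-C$ in $\eta$. For large $C$, its boxes do not reach the zeros and poles of $r$, so Step 1 applies.

Let $|\lambda|\le L-l$. A box outside the first row has $q-p\le L/2$, so it contributes a factor that is finite and nonzero at $\nu_0$. The first row contributes $h(\nu+l+\lambda_1-1)/h(\nu+l-1)$. Hence $R_\lambda(\nu+l)$ has order
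\begin{align*}
E(\nu_0+l+\lambda_1-1)-E_c^\infty
\end{align*}
at $\nu_0$. By the choice of $\xi$, this is greater than $-j$ unless $\lambda$ is the single row of $L-l$ boxes. Therefore
\begin{align*}
Z_l^1\simeq\frac{h(\nu+L-1)}{(L-l)!^2\,h(\nu+l-1)}\,\eta^{L-l}.
\end{align*}
It follows that
\begin{align*}
\delta_i&\simeq T^+\,\frac{h(\nu-1)}{h(\nu+\lceil i/2\rceil-1)}\,\pi^+_i(L)\,\eta^{L-\lceil i/2\rceil},
\end{align*}
where
\begin{align*}
T^+&:=\frac{h(\nu+L-1)}{(L-1)!^2\,h(\nu-1)},&\pi^+_i(L)&:=\prod_{k=0}^{i-1}\big(L-1-\lfloor k/2\rfloor\big).
\end{align*}
Take the coefficient of $\eta^{L+v^+}$ in \eqref{e:lin}. We find that $T^+\Phi^+(\nu,L)$ has order greater than $-j$ at $\nu_0$, where
\begin{align*}
\Phi^+(\nu,L):=\sum_{i\in I^+}f_i(\nu)\frac{h(\nu-1)}{h(\nu+\lceil i/2\rceil-1)}\pi_i^+(L)\in\C(\nu)[L].
\end{align*}
The polynomial $\Phi^+$ does not depend on $c$ or $j$. The order of $T^+$ at $\nu_0$ is $E(\xi)-E_c^\infty$. So $\Phi^+(\,\cdot\,,L)$ vanishes at $\nu=\xi+1-L$ to order at least $\mu:=E_c^\infty-E(\xi)-j+1$.

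This holds for infinitely many $L$. Hence the rational functions $(\partial_\nu^k\Phi^+)(\nu,\xi+1-\nu)$, $k<\mu$, vanish identically. Expanding $\Phi^+$ in powers of $L+\nu-\xi-1$, we conclude that $(L+\nu-\xi-1)^\mu$ divides it in $\C(\nu)[L]$. If $j$ is the least index with $\xi_{c,j}=\xi$, then $\mu$ is the number of such indices. Thus $\Phi^+$ is divisible by
\begin{align*}
\prod_{c,j}(L+\nu-\xi_{c,j}-1),
\end{align*}
which has degree $m^+$ in $L$. It is also divisible by $\pi^+_{\min I^+}(L)$, which has degree $\min I^+$ and is coprime to that product. Since $\Phi^+$ has degree exactly $\max I^+$, we obtain
\begin{align}\label{e:plus}
\max I^+-\min I^+\ge m^+.
\end{align}

\emph{Step 3: long columns.} Fix $c$ and $1\le j\le\max_cE$. Now let $\xi=\xi_{c,j}$ be the rightmost point of $c$ with $E(\xi)\ge j$. Put $\nu_0=\xi+L$, and split $Z(\nu+l)$ as in Step 2. For $|\lambda|\le L+l$, only the first column of $\lambda$ reaches the zeros and poles of $r$. It contributes $h(\nu+l)/h(\nu+l-\ell(\lambda))$, so $R_\lambda(\nu+l)$ has order
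\begin{align}\label{e:colorder}
-E(\nu_0+l-\ell(\lambda))
\end{align}
at $\nu_0$. This is greater than $-j$ unless $\lambda$ is the single column of $L+l$ boxes. Therefore
\begin{align}\label{e:col}
Z_l^1&\simeq\frac{h(\nu+l)}{(L+l)!^2\,h(\nu-L)}\,\eta^{L+l},&
\delta_i&\simeq(-1)^i\,T^-\,\frac{h(\nu+\lfloor i/2\rfloor)}{h(\nu)\,\pi_i^-(L)}\,\eta^{L+\lfloor i/2\rfloor},
\end{align}
where
\begin{align*}
T^-&:=\frac{h(\nu)}{(L-1)!^2\,h(\nu-L)},&\pi^-_i(L)&:=\prod_{k=0}^{i-1}\big(L+\lfloor k/2\rfloor\big).
\end{align*}
The expression
\begin{align*}
\Phi^-(\nu,L):=\sum_{i\in I^-}(-1)^if_i(\nu)\frac{h(\nu+\lfloor i/2\rfloor)}{h(\nu)}\,\frac{\pi^-_{\max I^-}(L)}{\pi_i^-(L)}
\end{align*}
is a polynomial in $L$ over $\C(\nu)$, of degree exactly $\max I^--\min I^-$. The order of $T^-$ at $\nu_0$ is $-E(\xi)$. So the coefficient of $\eta^{L+v^-}$ in \eqref{e:lin} shows that $\Phi^-(\,\cdot\,,L)$ vanishes at $\nu=\xi+L$ to order at least $E(\xi)-j+1$. As in Step 2, $\Phi^-$ is divisible by $\prod_{c,j}(L-\nu+\xi_{c,j})$, and
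\begin{align}\label{e:minus}
\max I^--\min I^-\ge m^-.
\end{align}
Now \eqref{e:edges}, \eqref{e:plus} and \eqref{e:minus} prove the first assertion.

\emph{Step 4: one more column.} Under the additional hypotheses, we show that Step 3 also works for $c=\Z$ and $j=0$. Since $\max_\Z e>0$, there is a negative integer with $E\ge0$. Let $\xi=\xi_{\Z,0}$ be the rightmost one. Let $\nu_0=n=\xi+L$ run over the large integers at which the relation for the $x_{2n+i}$ holds.

This time let $Z_l^0$ be the sum over the partitions with at most $n+l$ rows. Its coefficients are regular at $n$, and its value there is $Z_{n+l}$. Also $Z_l^1=O(\eta^{n+l+1})$, so Step 1 applies. Moreover $X_i^0(n)=x_{2n+i}$. Hence every coefficient of $F(\nu,X^0)$ vanishes at $n$, that is, has order greater than $-j=0$.

For a partition occurring in $Z_l^1$, the point $n+l-\ell(\lambda)$ is a negative integer. If $|\lambda|\le L+l$, this point lies to the right of $\xi$, unless $\lambda$ is the single column of $L+l$ boxes. So \eqref{e:colorder} is positive with this one exception, and \eqref{e:col} holds with $j=0$.

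The rest of Step 3 is unchanged, and the product dividing $\Phi^-$ now includes the index $(c,j)=(\Z,0)$. Thus \eqref{e:minus} holds with $m^-+1$ in place of $m^-$.
\end{proof}

\subsection{The exact order}

\begin{theorem}[Exact order]\label{t:order}
Let $w$ be any hypergeometric weight \eqref{e:w}, and let $\omega$ be given by \eqref{e:omega}.
\begin{enumerate}
\item Any $\omega+1$ of the sequences $x_{2n+i}$ and $(\Psi H^{-1})_{n+i,n+j}$, $i,j\in\Z$, are dependent over $\C(\eta)$.
\item Some $\omega$ of the sequences $x_{2n+i}$ are independent, even over $\C((\eta))$.
\item If no $b_j$ equals $1$, then any $\omega$ consecutive ones are independent. More precisely, for each $i\in\Z$, a nonzero polynomial over $\C((\eta))$ vanishes at $(n,x_{2n+i+1},\dots,x_{2n+i+\omega})$ for only finitely many $n$.
\end{enumerate}
In particular, the largest number of independent sequences is $2N$ if and only if no difference $a_i-b_j$ is an integer.
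\end{theorem}

\begin{proof}
The sequences in (i) lie in $K(w)$ for every $\mathscr U$. So (i) follows from Propositions \ref{p:upper} and \ref{p:ultra}.

We next prove (iii). If no $b_j$ equals $1$, then $e(-1)\le0$. So $\min_\Z e$ is attained at a negative integer, and
\begin{align*}
E_\Z^\infty&=e^\infty_\Z-1,&\min_\Z E&=\min_\Z e-1,&\max_\Z E&=\max\big(0,\max_\Z e-1\big).
\end{align*}
On the other classes $E=e$. Hence
\begin{align}\label{e:count}
m^++m^-=\begin{cases}\omega&\text{if }\max_\Z e=0,\\\omega-1&\text{if }\max_\Z e>0.\end{cases}
\end{align}
Suppose that $F\ne0$ vanishes for infinitely many $n$. After a shift of $n$, its variables are indexed by a set $I$ of $\omega$ consecutive nonnegative integers. Passing to a factor and rescaling, we may assume that $F$ is irreducible over $\C((\eta))$ and has coefficients in $\C[[\eta]]$. It involves some $y_i$, since a nonzero polynomial in $\nu$ has finitely many roots. By Proposition \ref{p:generic}, $F(\nu,X)=0$.

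Any $\omega-1$ consecutive $X_i$ are algebraically independent over the subfield $\C((\eta))(\nu)$ of $\C(\nu)((\eta))$. Indeed, a relation of least degree among them would have a partial derivative not vanishing at $X$. The first assertion of Proposition \ref{p:key} would then give $\omega-1>m^++m^-$, contrary to \eqref{e:count}.

So the relations among the $X_i$, $i\in I$, over this field form a prime ideal of height one, which is generated by $F$. A nonzero partial derivative $\partial F/\partial y_i$ is not a multiple of $F$, so it does not vanish at $X$. In both cases of \eqref{e:count}, Proposition \ref{p:key} now gives $|I|>\omega$. This contradiction proves (iii).

For (ii), let $w'$ be obtained from $w$ by adding $1$ to every parameter that is an integer. Then no $b'_j$ equals $1$, and $w'/w$ is rational. Also $e'(\xi)=e(\xi+1)$ on $\Z$, and $e'=e$ elsewhere. Thus $\omega(w')=\omega$, and $K(w')=K(w)$ by Proposition \ref{p:upper}. By (iii) for $w'$, the field $K(w)$ contains $\omega$ elements that are algebraically independent over $\C((\eta))(\nu)$. By Proposition \ref{p:alg} they are algebraic over $K_0(w)$. Hence some $\omega$ of the $\mathbf x_i$ are algebraically independent over $\C((\eta))(\nu)$, which gives (ii).

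The last statement follows from \eqref{e:2N}.
\end{proof}

By a \emph{Laguerre--Freud system of order $s$} we mean two polynomial identities
\begin{align*}
F_0(n,\eta,x_{2n-s},\dots,x_{2n})&=0,&F_1(n,\eta,x_{2n+1-s},\dots,x_{2n+1})&=0,
\end{align*}
valid for large $n$, each with a leading coefficient in the last variable that is nonzero for large $n$. Such a system determines each recursion coefficient, up to finitely many choices, from the $s$ preceding ones.

\begin{coro}[Laguerre--Freud equations]\label{c:LF}
No hypergeometric weight has a Laguerre--Freud system of order less than $\omega$. If no $b_j$ equals $1$, there is one of order $\omega$. For every weight, each diagonal of $\Psi H^{-1}$ is algebraic over $n$, $\eta$ and $\omega$ fixed shifts of the recursion coefficients.
\end{coro}

\begin{proof}
Given a system of order $s$, any finite set of the $\mathbf x_i$ is algebraic over the field generated by $s$ earlier ones. Since $\trdeg K_0(w)=\omega$, we get $s\ge\omega$. If no $b_j$ equals $1$, part (i) of the theorem provides $F_0$ and $F_1$ with $s=\omega$. Part (iii) shows that they involve the last variable and that their leading coefficients are nonzero for large $n$. The last claim follows from (i) and (ii).
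\end{proof}

\begin{coro}[Fixed $\eta$]\label{c:fixed}
Fix the parameters $a_i,b_j$. For all $\eta\in\mathbb D$ outside a countable set, the largest number of numerical sequences $x_{2n+i}(\eta)$ that are algebraically independent over $\C(n)$ is $\omega$.
\end{coro}

\begin{proof}
Discard the zeros of the $\varDelta_n$. A relation from Theorem \ref{t:order}(i) can be written with coprime coefficients in $\C[\eta]$, and then it stays nontrivial at every value of $\eta$.

For the lower bound take the $\omega$ sequences in (ii), and fix a degree $d$ and a threshold $n_0$. For each $n\ge n_0$, form the vector of all monomials of degree at most $d$ in $n$ and these sequences. By (ii) the vectors span the whole space over $\C((\eta))$. So some maximal minor is a nonzero meromorphic function on $\mathbb D$. Outside its zeros and poles there is no relation of degree at most $d$ valid for $n\ge n_0$. Take the union of these countable sets over $d$ and $n_0$.
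\end{proof}

\begin{rem}
When no $a_i-b_j$ is an integer, the theorem says that the $2N$-dimensional birational recursion \eqref{e:step} cannot be reduced along the orthogonal polynomial solution. In particular, order two is then optimal for the generalized Charlier, generalized Meixner and Gauss weights of \cite{SVA,FVA}. For the three families of \cite{FM2} the optimal order is four. By comparison, the ${}_1F_2$ equation for $\gamma_{n+2}$ in \cite{FM2} involves the six preceding coefficients; that equation is rational, whereas those of Corollary \ref{c:LF} are in general implicit.
\end{rem}

\begin{rem}
The number $\omega$ is not a function of $M$ and $N$, and it can be odd. For $b\notin\Z$, the weights
\begin{align*}
(k+b)(k+b+5)\frac{\eta^k}{k!}\qquad\text{and}\qquad\frac{k+b}{k+b+5}\,\frac{\eta^k}{k!}
\end{align*}
both have $M=N=2$, and they have $\omega=1$ and $\omega=2$ respectively. The weight $\eta^k/(k!)^{N+1}$ has $\omega=2N$. The Meixner weight $(a)_k\eta^k/k!$ multiplied by any finite product of distinct factors $k+a+f$, $f\in\N_0$, has $\omega=0$.
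\end{rem}

\section{Conclusions and outlook}
For positive definite functionals, a banded structure matrix characterizes the finite sums of Pearson weights on translated lattices. For a single hypergeometric weight, the band is full, and it contains exactly $\omega$ algebraically independent sequences. This settles the order of the Laguerre--Freud equations, as identities in $n$ and $\eta$, over the whole range \eqref{e:w}.

Two refinements are not proved here. We do not know whether the exceptional set in Corollary \ref{c:fixed} contains any point at which all the Hankel determinants are nonzero. When some $b_j$ equals $1$, we obtain $\omega$ independent recursion coefficients, but we have not shown that every $\omega$ consecutive ones are independent. It would also be interesting to find the analogue of \eqref{e:omega} for the multiple orthogonal polynomials of \cite{FM3} and for $q$-lattices.

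\end{document}
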